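\documentclass[oneside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\OP}{\operatorname}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Reeb chords and short periodic orbits]{The persistence of Reeb chords in the presence of short periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitroglou Rizell and Sullivan estimated the number of Reeb chords between a Legendrian and its image under a contact isotopy, assuming that the oscillation of the isotopy is less than the period of every contractible Reeb orbit of degree at most one. We show that this assumption need only be made at the concave end of some exact cobordism to the contact manifold. For Liouville fillable contact manifolds it disappears. We also locate the lengths of the chords. In particular, for any contact form on a Liouville fillable manifold, an isotopy of oscillation less than the length of the shortest Reeb chord leaves at least as many chords as the sum of the mod $2$ Betti numbers, when these chords are non-degenerate. No virtual perturbations are used.
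\end{abstract}

\maketitle

\section{Introduction}

Let $(Y^{2n+1},\xi)$, $n\ge1$, be a closed contact manifold, $\alpha$ a contact form with Reeb flow $R^t$, and $\Lambda\subset Y$ a closed Legendrian. A {\bf Reeb chord} $c$ of $\Lambda$ is a Reeb trajectory of length $\ell(c)>0$ with both ends on $\Lambda$. A {\bf mixed chord} from $\Lambda$ to a Legendrian $\Lambda_1$ is a pair $(p,\ell)\in\Lambda\times\R$ with $R^\ell(p)\in\Lambda_1$, and $\ell$ is its {\bf signed length}. Thus trajectories in either direction are allowed, and $\ell=0$ means an intersection point. A chord is non-degenerate if the linearized flow makes the tangent spaces at its ends transverse in $\xi$. We call $\Lambda$ {\bf generic} if all its Reeb chords are non-degenerate. We then list them as $\ell(c_1)\le\ell(c_2)\le\cdots$, with $\ell(c_k)=\infty$ if there are fewer than $k$.

For a contact Hamiltonian $H_s$, $0\le s\le1$, with flow $\phi^s_H$, put
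\[
m(H)=\int_0^1\min_Y H_s\,ds,\qquad M(H)=\int_0^1\max_Y H_s\,ds .
\]
Its {\bf oscillation} is $\|H\|_{\OP{osc}}=M(H)-m(H)$. Throughout, $\kk$ is a field of characteristic two and $b(\Lambda)=\sum_i\dim H_i(\Lambda;\kk)$. An {\bf augmentation} of a differential algebra is a unital homomorphism $\varepsilon$ to $\kk$ with $\varepsilon\circ\partial=0$. We use no gradings.

If $\alpha$ is non-degenerate, the degree $|\gamma|$ of a contractible periodic Reeb orbit is the least expected dimension of planes in the symplectization asymptotic to $\gamma$, not taken modulo translation. Let $\hbar(\alpha)\in(0,\infty]$ be the least period of such an orbit with $|\gamma|\le1$. For $l\le\hbar(\alpha)$ the Chekanov--Eliashberg algebra $\A^l(\Lambda)$, generated by the chords shorter than $l$, is defined. The Main Theorem of Dimitroglou Rizell and Sullivan \cite{DRS2} says that if
\begin{equation}\label{eq:DRS}
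l\le\hbar(\alpha),\quad \A^l(\Lambda)\text{ has an augmentation},\quad \|H\|_{\OP{osc}}<\min\{l,\ell(c_k)\},
\end{equation}
then, in the transverse case, at least $b(\Lambda)-2(k-1)$ chords connect $\Lambda$ and $\phi^1_H(\Lambda)$.

The constant $\hbar(\alpha)$ is fragile. A small transverse unknot becomes a Reeb orbit of very negative degree after a $C^0$-small change of $\alpha$ near it. So $\hbar(\alpha)$ can be made arbitrarily small, on any contact manifold, by a change in a ball that misses $\Lambda$ and its short chords. It is suggested in \cite{DRS2} that the first condition in \eqref{eq:DRS} could be avoided by means of an augmentation of the periodic orbit algebra, or of discs anchored in an exact filling, at the price of virtual perturbations. We show by classical methods that the condition can be moved to the concave end of any exact cobordism. For a filling it is then empty.

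Let $(X_0,d\lambda)$ be a compact exact symplectic cobordism with convex boundary $Y$ and concave boundary $Y_-$, on which $\lambda$ restricts to $\alpha$ and to a non-degenerate form $\alpha_-$. If $Y_-=\emptyset$ we set $\hbar(\alpha_-)=\infty$. Let $L$ be an exact immersed Lagrangian cobordism in $X_0$ from a generic $\Lambda_-\subset Y_-$ to $\Lambda\sqcup\Lambda'\subset Y$. Both $\Lambda_-$ and $\Lambda'$ may be empty, and the Reeb chords from $\Lambda$ to $\Lambda'$ are assumed non-degenerate. Let $f$ be a primitive of $\lambda$ on $L$ which is constant along $\Lambda_-$. We assume that the self-intersections are transverse double points at which the two values of $f$ differ; the positive difference is the action of the double point. For $l\le\hbar(\alpha_-)$ there is a differential algebra $\A^l(L)$, generated by the double points and the Reeb chords of $\Lambda_-$ of action less than $l$; see Section \ref{sec:counts}.

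\begin{defn}\label{def:sigma}
The {\bf augmentation threshold} $\sigma(\Lambda,\alpha)$ is the supremum of the numbers $l$ for which there are $X_0$ and $L$ as above such that
\begin{enumerate}
\item $l\le\hbar(\alpha_-)$;
\item $f=0$ along $\Lambda$ and $f\le-l$ along $\Lambda'$; and
\item $\A^l(L)$ has an augmentation, for some regular almost complex structure.
\end{enumerate}
\end{defn}

\begin{ex}\label{ex:cup}
Every $X_0$ contains a natural candidate for $L$. It is the U-shaped immersed Lagrangian in a collar of $Y$ which is swept out by the Reeb flow between $\Lambda'=R^{-l}(\Lambda)$ and $\Lambda$. It has one double point for each Reeb chord shorter than $l$, with action as close as we like to the length of the chord. Its algebra is our substitute for the anchored Chekanov--Eliashberg algebra.
\end{ex}

\begin{thm}[Main Theorem]\label{thm:main}
Let $\alpha$ be a non-degenerate contact form on a closed manifold $Y$, and let $\Lambda$ be a generic closed Legendrian. Suppose that
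\[
\|H\|_{\OP{osc}}<\min\{\sigma(\Lambda,\alpha),\ell(c_k)\}.
\]
If the mixed chords from $\Lambda$ to $\phi^1_H(\Lambda)$ with signed length in $[m(H),M(H)]$ are non-degenerate, then there are at least $b(\Lambda)-2(k-1)$ of them.
\end{thm}

Nothing is assumed about the periods or degrees of the Reeb orbits of $\alpha$. The threshold can be estimated as follows.

\begin{prop}\label{prop:sigma}
We have $\sigma(\Lambda,\alpha)\ge l$ in each of the following cases.
\begin{enumerate}
\item For some contact form $\alpha_0=g\alpha$ with $0<g\le1$, we have $l\le\hbar(\alpha_0)$ and the algebra $\A^l(\Lambda)$ defined by $\alpha_0$ has an augmentation.
\item There is a cobordism $X_0$ with $l\le\hbar(\alpha_-)$, for instance a Liouville filling, in which no Reeb chord shorter than $l$ is homotopic rel endpoints to a path in $\Lambda$.
\end{enumerate}
\end{prop}

The case $g=1$ recovers the theorem of \cite{DRS2}, for closed $Y$ and in characteristic two, and adds the location of the lengths. The location matters, since on a closed manifold the total number of chords is often infinite. Part (1) also shows that if $\Lambda$ has an augmentation for one contact form with $\hbar=\infty$, then $\sigma(\Lambda,\alpha)=\infty$ for every $\alpha$. Part (2) gives the next result. There $\OP{dist}_\alpha$ is the Shelukhin--Chekanov--Hofer distance, that is, the infimum of $\int_0^1\max|H_s|\,ds$ over the isotopies taking one Legendrian to the other.

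\begin{cor}\label{cor:fill}
Suppose that $(Y,\xi)$ is Liouville fillable or, more generally, is the convex end of an exact cobordism with $\hbar(\alpha_-)=\infty$. Let $\alpha$ be any contact form for $\xi$, let $\Lambda$ be any closed Legendrian, and let $T\in(0,\infty]$ be the length of its shortest Reeb chord.
\begin{enumerate}
\item If $\|H\|_{\OP{osc}}<T$, then there is a mixed chord from $\Lambda$ to $\phi_H^1(\Lambda)$ with signed length in $[m(H),M(H)]$. If all such chords are non-degenerate, there are at least $b(\Lambda)$ of them.
\item $\OP{dist}_\alpha(\Lambda,R^t(\Lambda))=|t|$ whenever $|t|\le T/2$.
\end{enumerate}
\end{cor}

\begin{rem}
Some hypothesis on $Y$ is necessary. Del Pino and Nakamura \cite{dPN} bound the distance between isotopic Legendrians that avoid a standard overtwisted disc by a universal constant times the maximal conformal factor of the embedding of the disc. Take $\Lambda$ with $T>2$. Make $Y$ overtwisted inside a ball that misses $R^{[-2,2]}(\Lambda)$, using a contact form that is very small near the disc. Then $\OP{dist}_\alpha(\Lambda,R^1(\Lambda))$ is as small as we like, and both parts of the corollary fail. We do not settle the intermediate case in which one only knows that the periodic orbit algebra has an augmentation. Nor do we discuss orientations.
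\end{rem}

Estimates of this kind are contact analogues of Chekanov's theorem \cite{Che}. Besides \cite{DRS2}, they were proved for contactizations in \cite{DRS1}, and for jet spaces by Li \cite{Li} using sheaves; neither setting has periodic orbits. Oh \cite{Oh} treated the case $k=1$ for oscillation below both the shortest chord and the shortest periodic orbit. The closest result that ignores periodic orbits is due to Cant \cite{Can}. For aspherically quasi-fillable manifolds he obtains one chord when $\|H\|_{\OP{osc}}<T$, provided that $\phi^1_H$ preserves the contact form. He uses the Lagrangians of Mohnke \cite{Moh}, as does Shelukhin \cite{She} in recent work relating contact Hofer geometry to the chord conjecture.

We use an immersed, U-shaped version of Mohnke's Lagrangians, which resembles the doubling construction of microlocal sheaf theory \cite{Gui}. Reeb chords become double points. Holomorphic curves can then pass into $X_0$ without breaking along $Y$, so the orbits of $\alpha$ never appear. We move augmentations from one such Lagrangian to the next through a zigzag, which is a variant of the cobordism argument in \cite[Section 2.4]{EES}. From \cite{DRS1,DRS2} we take the idea of following the isotopy in short steps, in action windows that shrink at the rate of the oscillation.

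Section \ref{sec:alg} defines the number that we follow along the isotopy. Section \ref{sec:curves} sets up the holomorphic curves, and Section \ref{sec:inv} proves the invariance properties. The results above are proved in Section \ref{sec:proofs}.

\section{Algebraic preliminaries}\label{sec:alg}

\subsection{Complexes up to a drop in action}

A {\bf filtered space} is a finite-dimensional $\kk$-vector space $C$ with a basis and an action function $\ell$ on the basis. For an interval $I$, let $C_I$ be the span of the basis elements with action in $I$, and write $C_a$ when $I=\{a\}$. A linear map $F$ is {\bf filtered} if $\langle Fx,y\rangle=0$ whenever $\ell(y)>\ell(x)$. For $\rho>0$ we write $F\equiv_\rho G$ if $\langle Fx,y\rangle=\langle Gx,y\rangle$ whenever $\ell(x)-\ell(y)<\rho$. This relation is preserved by composition with filtered maps. Filtered maps induce maps on the subquotients $C_I$.

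A {\bf $\rho$-complex} is a filtered space with a filtered endomorphism $d$ such that $d^2\equiv_\rho0$. Each $C_a$ is then a complex. A {\bf $\rho$-equivalence} is a filtered map $\Phi$ between $\rho$-complexes with $\Phi d\equiv_\rho d\Phi$ which induces an isomorphism on every $H(C_a)$.

A $\rho$-complex need not split into bars. For instance, $x\mapsto y\mapsto z$ is allowed when each arrow lowers the action by $2\rho/3$. We will repair this by adding auxiliary generators.

\subsection{Completions}

Fix $l>0$. For $m\le M$ with $M-m<l$, put
\[
W=(M-l,m+l),\qquad \rho=l-(M-m).
\]

\begin{defn}
Let $d$ be a filtered endomorphism of $C$. An {\bf $(m,M)$-completion} consists of a finite-dimensional space $V$ and an endomorphism $D$ of $E=C_W\oplus V$ with $D^2=0$, such that
\begin{enumerate}
\item the block of $D$ from $C_W$ to $C_W$ is $\equiv_\rho d$; and
\item $E'=C_{(M-l,m)}$ and $E''=C_{(M-l,M]}\oplus V$ are subcomplexes.
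\end{enumerate}
Its {\bf size} is $\OP{rank}\big(H(E'')\to H(E/E')\big)-\dim V$. Let $\nu(C,\ell;m,M)$ be the supremum of the sizes of all completions.
\end{defn}

The map in the definition factors through $H(E''/E')$, so
\begin{equation}\label{eq:upper}
\nu(C,\ell;m,M)\le\dim C_{[m,M]}.
\end{equation}

\begin{lem}\label{lem:start}
If $C_{(-l,l)}$ is an $l$-complex, then
\[
\nu(C,\ell;0,0)\ge\dim H(C_0)-\dim C_{(-l,0)}-\dim C_{(0,l)}.
\]
\end{lem}

\begin{proof}
Write $C^-=C_{(-l,0)}$ and $C^+=C_{(0,l)}$. On $C_{(-l,l)}$, the map $d^2$ kills $C^-\oplus C_0$ and sends $C^+$ into $C^-$. Let $\kappa\colon C^-\to V$ be an isomorphism onto a copy of $C^-$, and set
\[
Dx=dx+\kappa(d^2x),\qquad D(\kappa z)=z+\kappa(dz).
\]
Then $D^2=0$, and $D$ is a completion. The subcomplex $C^-\oplus V$ is acyclic, so the projection $E''\to C_0$ is a quasi-isomorphism. It factors through $E''/E'$. Hence $H(E'')\cong H(C_0)$ injects into $H(E''/E')$. The kernel of $H(E''/E')\to H(E/E')$ has dimension at most $\dim C^+$.
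\end{proof}

\begin{lem}\label{lem:move}
Let $\ell,\ell'$ be action functions on the same basis, with $p\le\ell'-\ell\le q$ and $0\le q-p<\rho$. If $d$ is filtered for both, then
\[
\nu(C,\ell';m+p,M+q)\ge\nu(C,\ell;m,M).
\]
\end{lem}

\begin{proof}
Let $(E,D)$ be an $(m,M)$-completion for $\ell$, and put $\rho'=\rho-(q-p)$. If $\ell'(x)-\ell'(y)<\rho'$, then $\ell(x)-\ell(y)<\rho$. So with respect to $\ell'$ the $C_W$-block of $D$ is $\equiv_{\rho'}d$, and in particular it is filtered.

Let $F_0$ and $F_1$ be spanned by the generators of $C_W$ with $\ell'\le M+q-l$ and with $\ell'<m+p$, respectively. Let $F_2$ and $F_3$ be spanned by $V$ and the generators of $C_W$ with $\ell'\le M+q$ and with $\ell'<m+p+l$, respectively. Then
\[
F_0\subset F_1\subset E'\subset E''\subset F_2\subset F_3,
\]
and therefore all of these are subcomplexes. Every generator with $\ell'\in(M+q-l,m+p+l)$ has $\ell\in W$. Thus $F_3/F_0$ is an $(m+p,M+q)$-completion for $\ell'$. Its size is at least that of $E$, because $H(E'')\to H(E/E')$ factors through $H(F_2/F_0)\to H(F_3/F_1)$.
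\end{proof}

\begin{lem}\label{lem:equiv}
If there is a $\rho$-equivalence $\Phi\colon C_W\to\tilde C_W$, then $\nu(C,\ell;m,M)=\nu(\tilde C,\ell;m,M)$.
\end{lem}

\begin{proof}
Call a complex elementary if it has a basis $x,y$ with $dx=y$, $dy=0$ and $\ell(x)=\ell(y)$. We first split off elementary summands. Let $d_0$ be the action-preserving part of $d$ on $C_W$, so $d_0^2=0$. Suppose that $d_0x\ne0$ for a generator $x$ of action $a$, and put $y=dx$. Choose a functional $\mu$, vanishing on all generators of action other than $a$, with $\mu(x)=0$ and $\mu(y)=1$. Then
\[
\pi(z)=\mu(z)y+\mu(dz)x
\]
is a filtered projection onto $\langle x,y\rangle$ with $\pi d\equiv_\rho d\pi$. Repeat this on $\ker\pi$. After a filtered change of basis we get $C_W=P\oplus Q$ and $d\equiv_\rho d_P\oplus d_Q$, where $Q$ is a sum of elementary complexes and $d_P$ strictly lowers the action. Write $\tilde C_W=\tilde P\oplus\tilde Q$ in the same way.

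The block $P\to\tilde P$ of $\Phi$ is an isomorphism on each action level, so it has a filtered inverse. Hence there is a filtered isomorphism $C_W\oplus\tilde Q\to\tilde C_W\oplus Q$, with filtered inverse, which intertwines the differentials up to $\equiv_\rho$. Such an isomorphism carries completions to completions of the same size. It remains to see that an elementary summand $\langle x,y\rangle$, of action $a\in W$, can be added or removed without changing the size.

To add it, take the direct sum. To remove it, write $Dx=y+u+v$, where $v\in V$ and $u$ has action at most $a-\rho$, and divide by the acyclic subcomplex $\langle x,Dx\rangle$. The quotient is spanned by $V$ and the remaining generators. The subcomplex lies in $E'$ if $a<m$. It lies in $E''$ and meets $E'$ trivially if $m\le a\le M$. It meets $E''$ trivially if $a>M$. In each case $E'$, $E''$ and $E$ map quasi-isomorphically onto the corresponding subspaces of the quotient. Finally, an entry $\langle Dz,z'\rangle$ between remaining generators changes by $\langle Dz,y\rangle\langle u,z'\rangle$, which vanishes unless $\ell(z)-\ell(z')\ge\rho$.
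\end{proof}

\section{Suspensions and their holomorphic curves}\label{sec:curves}

\subsection{Weights and suspensions}

Let $X$ be the completion of $X_0$. Its positive end is $[1,\infty)_r\times Y$, with $\lambda=r\alpha$, and we set $r=1$ on the rest of $X$. A compatible almost complex structure $J$ is of {\bf contact type} if it is cylindrical on the negative end and, on the positive end, preserves $\xi$, takes $r\partial_r$ to the Reeb field, and is cylindrical for large $r$.

A {\bf weight} is a continuous, piecewise smooth, non-decreasing function $\varphi\colon[1,\infty)\to[0,\infty)$. Let $\lambda_\varphi$ be the one-form equal to $\varphi(1)\alpha_-$ on the negative end, to $\varphi(1)\lambda$ on $X_0$, and to $\varphi(r)\alpha$ on the positive end. For $J$ of contact type, $d\lambda_\varphi$ is non-negative on complex lines. It is positive where $\varphi>0$ and $\varphi'>0$, and on $X_0$ if $\varphi(1)>0$.

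A weight is {\bf admissible} for an exact immersed Lagrangian with primitive $f$ if $\lambda_\varphi$ has a primitive $f_\varphi$ on it, constant on the negative end, such that
\[
\act_\varphi(c):=f_\varphi(c^+)-f_\varphi(c^-)\ge0
\]
at every double point $c$. Here $c^+$ is the preimage at which $f$ is larger. For a chord or periodic orbit in $Y_-$ of length $\ell$ we put $\act_\varphi=\varphi(1)\ell$. For an intersection point $x$ of two Lagrangians $A$ and $B$ we put $\act_\varphi(x)=f^A_\varphi(x)-f^B_\varphi(x)$.

Let $\Lambda_1\subset Y$ be a Legendrian, and let $\Gamma$ be a curve in the $(t,r)$-plane along which $t$ is non-decreasing. The {\bf suspension} of $\Lambda_1$ along $\Gamma$ is the immersion
\[
\Lambda_1\times\Gamma\to X,\qquad (p,(t,r))\mapsto(r,R^t(p)).
\]
It pulls $\lambda_\varphi$ back to $\varphi(r)\,dt$. So it is an exact Lagrangian immersion, and every weight is admissible, with $f_\varphi=\int_\Gamma\varphi\,dt$. A double point corresponds to a Reeb chord $c$ of $\Lambda_1$ together with a horizontal secant of $\Gamma$ of length $\ell(c)$. It is transverse if $c$ is non-degenerate and the tangents to $\Gamma$ at the ends of the secant are not parallel.

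A {\bf cup} is a smooth U-shaped curve, made of a strictly convex {\bf arc} and two vertical {\bf legs} going up to $r=\infty$. Its width is the distance between the legs. A {\bf cap} is such an arc turned upside down. The suspension of a generic Legendrian along a cup of generic width has one transverse double point for each chord $c$ shorter than the width. If $\varphi=1$ on the arc, then $\act_\varphi(c)=\ell(c)$. We also use the words arc and leg for the corresponding parts of the suspension.

\subsection{Curves of zero energy}

A {\bf disc} on an immersed Lagrangian is a holomorphic disc with one positive corner at a double point $c$, and with negative boundary punctures $c_i$ at double points or at chords of $\Lambda_-$. Away from the punctures its boundary lifts to the domain of the immersion. Let $A$ and $B$ be Lagrangians without negative ends. A {\bf strip} from $x\in A\cap B$ to $y\in A\cap B$ has one side on each Lagrangian, and may have negative corners $c_i$ at double points on both sides. In limits, these curves may also acquire interior negative punctures at periodic orbits in $Y_-$, which we include among the $c_i$.

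Let $J$ be of contact type and $\varphi$ admissible. By Stokes' theorem the energy $\En_\varphi(u)=\int u^*d\lambda_\varphi$ satisfies
\begin{align}
0\le\En_\varphi(u)&=\act_\varphi(c)-\textstyle\sum_i\act_\varphi(c_i)&&\text{for a disc,}\label{eq:disc}\\
0\le\En_\varphi(u)&=\act_\varphi(x)-\act_\varphi(y)-\textstyle\sum_i\act_\varphi(c_i)&&\text{for a strip.}\label{eq:strip}
\end{align}
The second formula fixes our convention for the direction of a strip. These formulas and the next two lemmas also apply to broken curves.

\begin{lem}\label{lem:confine}
Suppose that $\varphi$ vanishes on $[1,r_1]$ and has positive derivative just above $r_1$. Let $u$ be a disc with $\act_\varphi(c)=0$, or a strip with $\act_\varphi(x)=\act_\varphi(y)$, which meets $\{r<r_1\}$. Then $u$ lies in $\{r\le r_1\}$, and $\act_\varphi(c_i)=0$ for all $i$.
\end{lem}

\begin{proof}
By \eqref{eq:disc} or \eqref{eq:strip}, the energy and all $\act_\varphi(c_i)$ vanish. A curve which rises above $r_1$ has positive energy just above that level.
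\end{proof}

A {\bf bigon} is a disc or strip with exactly two punctures. For $p\in Y$, the map $(t,r)\mapsto(r,R^t(p))$ is holomorphic in the coordinate $\log r+it$. We call it the plane of $p$.

\begin{lem}\label{lem:planar}
Suppose that the Lagrangians are unions of suspensions over $\{r>r_*\}$. Let $\varphi>0$ be admissible and equal to $1$ on $[r_*,\infty)$, with positive derivative just below $r_*$ if $r_*>1$. Let $u$ be a bigon with $\En_\varphi(u)=0$ and with transverse corners in $\{r>r_*\}$.

Then $u$ lies in the plane of a point, each of its sides lies on a horizontal translate of one of the defining curves, and both corners belong to the same chord. Suppose moreover that these two translates bound a complementary region $\Omega$ whose only corners are two convex ones, at the corners of $u$. Then $u$ is the Riemann map onto $\Omega$, and it is regular and rigid.
\end{lem}

\begin{proof}
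Discs with only one puncture have positive energy, so a broken $u$ is a chain of bigons. The form $d\lambda_\varphi$ is positive just below the level $r_*$, so $u$ does not pass below that level. Above it $u^*d\alpha=0$, so $u$ is tangent to the span of $\partial_r$ and the Reeb field. As the domain is simply connected, $u$ factors through the plane of a point. A Reeb trajectory meets a Legendrian in a countable set. Hence the Legendrian coordinate is constant along each side, which proves the first claim.

The boundary of $u$ is homotopic within the two translates to $\partial\Omega$. So $u$ has degree one over $\Omega$ and degree zero over the other complementary regions. It is therefore unbroken, and is the Riemann map.

The linearized operator preserves the tangent line bundle of the plane. There it is the operator of a planar bigon with convex corners, which is surjective with kernel given by translation. Trivialize the normal bundle $\xi$ by the linearized Reeb flow, and put $\tau=\log r$. The normal operator is $\zeta\mapsto\partial_\tau\zeta+J(\tau,t)\partial_t\zeta$, where $J(\tau,t)$ is compatible with a constant symplectic form $\omega_0$. Its boundary conditions are two constant transverse Lagrangian subspaces. An element of the kernel has $\int\zeta^*\omega_0=0$ by Stokes' theorem, so it is constant, and hence zero. Deforming $J(\tau,t)$ to a constant keeps the operator Fredholm and shows that its index is zero. So the normal operator is bijective.
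\end{proof}

\subsection{Counting curves}\label{sec:counts}

The proof of Theorem \ref{thm:main} involves finitely many Lagrangians and Hamiltonian isotopies, none of which depends on an augmentation. Fix $J_0$ of contact type which, outside the positive end, is the structure given by Definition \ref{def:sigma}. By Lemma \ref{lem:confine}, the discs on $L$ do not depend on the choice in the positive end.

We take $J_0$ to be adapted in the sense of \cite{EES}: near each double point it is integrable, and the sheets are real analytic. This is compatible with being of contact type. Indeed, at a double point between suspensions there is a chart in $Y$ with $\alpha=dz+\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ in which the two Legendrians are $\R^n$ and $i\R^n$. The lift of the standard complex structure has holomorphic coordinates $v=x+iy$ and $\log r-|v|^2/4+iz$. So it suffices to take the plane curves real analytic near the relevant points.

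We count curves for a small, compactly supported, generic adapted perturbation $J$ of $J_0$. For strips the perturbation may also depend on the point of the strip, as usual in Floer theory, and it equals $J$ along the boundary.

Each fact that we deduce for $J_0$ from the energy identities and from Lemmas \ref{lem:confine} and \ref{lem:planar} holds for broken curves as well. It says one of three things: there is no curve with certain punctures; all such curves lie in a certain closed set; or there is exactly one, and it is unbroken and regular. The areas are bounded, so only finitely many collections of punctures are involved. By compactness and the implicit function theorem, these facts remain true for all sufficiently small perturbations, with the closed sets replaced by small neighborhoods. The regular counts which define $\A^l(L)$ do not change either. We use this without further comment.

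\begin{prop}\label{prop:moduli}
Consider a moduli space of discs, of strips, of continuation strips for a compactly supported Hamiltonian isotopy, or of a homotopy of continuation strips. Suppose that the energy identity for some weight bounds the periods of all orbit punctures in limits by a number less than $\hbar(\alpha_-)$. If the moduli space has dimension zero, it is finite. If it has dimension one, its ends correspond to pairs of rigid curves joined at a double point, an intersection point or a chord of $\Lambda_-$, together with the ends of the homotopy when there is one.
\end{prop}

\begin{proof}
Apart from the periodic orbits, this is the standard analysis of these curves. Transversality and gluing for discs with one positive corner are proved in \cite{EES}; see Proposition 2.3 and Lemma 2.5 there. Transversality for discs in the symplectization of $Y_-$ is \cite[Proposition 3.13]{DR}. Strips with corners and their continuation maps are treated in \cite[Section 4]{CDGG}, and compactness at the negative end is \cite{BEHWZ}. The transversality arguments use only the unique positive puncture, or the dependence on the domain, so extra negative punctures do not affect them.

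We exclude the orbits by the index argument of \cite[Section 3.3.3]{DR}. Curves cannot escape to the positive end, by Lemma \ref{lem:confine}. By exactness, every non-constant component in $X$ of a limit building has boundary. Each component with boundary on a single Lagrangian needs a positive puncture, and hence has exactly one. So all components with boundary are regular, and contribute non-negatively to the dimension. Suppose that one of them has an interior puncture at an orbit $\gamma$. Since the domain is a disc, the part of the building attached there has no boundary. It therefore lies in the lower levels, and is topologically a plane in $\R\times Y_-$. Thus $\gamma$ is contractible, and this part contributes at least $|\gamma|\ge2$ to the dimension. That is impossible.
\end{proof}

Let $\varphi>0$ be admissible and $\rho\le\varphi(1)\hbar(\alpha_-)$. Take the free unital algebra on the double points and the chords of $\Lambda_-$ with $\act_\varphi<\rho$. Let $\partial$ count rigid discs on a double point, and be the Chekanov--Eliashberg differential on a chord. Then $\partial^2=0$ by \eqref{eq:disc} and Proposition \ref{prop:moduli}. The case $\varphi=1$, $\rho=l$ defines $\A^l(L)$. Such algebras of immersed cobordisms are studied in \cite{PR,CDG}.

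We always weight a strip by the values of given augmentations on its corners. The ends of one-dimensional moduli spaces at which a disc splits off then cancel, because $\varepsilon\circ\partial=0$.

\section{A Floer complex for suspensions and its invariance}\label{sec:inv}

Fix a finite $l$ and a cobordism $L$ as in Definition \ref{def:sigma}. Write $\Lambda_s=\phi^s_H(\Lambda)$, and put
\[
K=l+2+\int_0^1\max|H_s|\,ds,\qquad w=10K.
\]
A time $s>0$ is {\bf generic} if $\Lambda_s$ is generic and all mixed chords from $\Lambda$ to $\Lambda_s$ are non-degenerate. All cups and caps in this section have width at least $w$. They are chosen generically, so that distinct legs are disjoint and there are no triple points.

Let $A$ be the suspension of $\Lambda$ along a very wide and flat cup. Its arc lies in a thin layer $\{a_0\le r\le a_1\}$ around $r=3$. Its $t$-range contains, with a margin of $10w$ on both sides, the cups and caps of all Lagrangians with which it is paired. Whenever a weight equals $1$ on this layer we take $f_\varphi^A=t$.

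\subsection{Three types of Lagrangians}\label{sec:types}

Each of the following Lagrangians comes with a level $r_*$, a {\bf principal weight} $\varphi$, and a {\bf distinguished leg}. This leg is the suspension of some $\Lambda_s$ along a vertical ray $\{t=t_0\}$, where $s$ is zero or generic. We say that the Lagrangian lies over $\Lambda_s$.

\emph{Type I} is the completion of $L$. Here $r_*=1$, $\varphi=1$, and the distinguished leg is the cylinder over $\Lambda$, with $t_0=0$.

\emph{Type II} is the suspension of $\Lambda_s$ along a cup whose arc lies in $\{1<r<a_0\}$. Here $r_*=1$, $\varphi=1$, and the right leg is distinguished.

\emph{Type III} is obtained from a Lagrangian $B$ of type II whose arc lies in $\{r<2\}$. Fix $0<\eta<1/100$ and let $N_j=\{3e^{-j\eta}\le r\le3e^{j\eta}\}$. Assume that the layer $\{a_0\le r\le a_1\}$ lies in the interior of $N_1$. Let $\chi(r)\in[0,1]$ be supported in $N_3$ and equal to $1$ on $N_2$. For $s\le\theta\le s'$, let $\psi_\theta$ be the flow of
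\[
G_\theta=\chi(r)\,r\,H_\theta\circ R^{-t_0},\qquad\psi_s=\OP{id}.
\]
If $s'-s$ is small, depending only on $\eta$ and $H$, then every trajectory which meets $N_1$ stays in $N_2$. There the flow is the lift of a contact isotopy. So $\psi_\theta(B)\cap N_1$ consists of two vertical legs, and the right one is the suspension of $\Lambda_\theta$ along $\{t=t_0\}$. Moreover
\begin{equation}\label{eq:g}
\psi_\theta^*\lambda=\lambda+dg_\theta,\qquad\partial_\theta g_\theta=(\lambda(X_{G_\theta})-G_\theta)\circ\psi_\theta,\qquad g_s=0,
\end{equation}
and $g_\theta$ vanishes outside $N_3$ and on $\psi_\theta^{-1}(N_1)$. Any weight which is a multiple of $r$ on each of the two components of $N_3\setminus N_1$ is therefore admissible for $\psi_\theta(B)$.

Cut $\psi_{s'}(B)$ at the top of $N_1$ and continue both legs vertically. The result $B^\circ$ is of type III, and lies over $\Lambda_{s'}$. We put $r_*=3e^{-\eta}$. The principal weight is $r/r_*$ on $[3e^{-3\eta},r_*]$ and is constant below and above this interval, so $\varphi(1)=e^{-2\eta}$. To make all other intersections transverse, we allow an arbitrarily small perturbation of $G$ which keeps it homogeneous on $N_2$ and does not affect the distinguished leg there.

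For all three types we normalize $f_\varphi=t_0$ on the distinguished leg. Then $f_\varphi\le t_0$ over $\{r>r_*\}$. On the other legs, $f_\varphi\le t_0-l$ for type I, and $f_\varphi\le t_0-w/2$ for types II and III. For $\rho\le\varphi(1)l$, an augmentation of {\bf level} $\rho$ is an augmentation of the algebra on the generators with $\act_\varphi<\rho$. We assume that $A$, with the weight $\varphi=1$, has an augmentation of level $l$. Proposition \ref{prop:zigzag}(1) will supply it.

\subsection{The complex of mixed chords}

Let $B$ be of type II or III over $\Lambda_s$, with $s$ generic, and let it have an augmentation of level $\rho$. Let $C(B)$ be spanned by the mixed chords from $\Lambda$ to $\Lambda_s$ with $|\ell|\le K$, filtered by signed length. Such a chord $x$ is an intersection point of the distinguished leg with the arc of $A$. Its $t$-coordinate on $A$ is $t_0+\ell(x)$, so $\act_\varphi(x)=\ell(x)$.

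If $\ell(x)-\ell(y)<\rho$, let $\langle dx,y\rangle$ be the weighted count of rigid strips from $x$ to $y$. Let the other entries be zero. By \eqref{eq:strip}, the corners of these strips are augmented, Proposition \ref{prop:moduli} applies, and $d$ is filtered.

\begin{lem}\label{lem:complex}
$C(B)$ is a $\rho$-complex.
\end{lem}

\begin{proof}
We must show that a strip between two generators can only break at a generator. Let $y$ be a breaking point. Let $\flat$ be a weight which vanishes up to a level just below $a_0$ and equals $1$ from $a_0$ on. We may take $f^B_\flat=0$, so $\act_\flat$ is the $t$-coordinate on $A$. By \eqref{eq:strip} for the two weights,
\[
|\act_\varphi(y)|\le K,\qquad|\act_\flat(y)-t_0|\le K.
\]
So $y$ lies on the arc of $A$, and hence on a leg of $B$. There $f^B_\varphi=\act_\flat(y)-\act_\varphi(y)\ge t_0-2K$. Thus the leg is the distinguished one, and $y$ is a generator.
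\end{proof}

\subsection{Invariance under a zigzag}

Let $B$ be of any of the three types, over $\Lambda_s$, and fix $r_1>a_1$. End the distinguished leg strictly above $r_1$. Continue its curve to the right along a cap of width $w_\cap$, then down along the left leg of a new cup of width $w_\cup$, and around that cup up to infinity. The arc of the new cup may lie anywhere in $\{r_*<r<r_1\}$. Suspending $\Lambda_s$ along this curve gives an exact immersed Lagrangian $Z$, the {\bf zigzag} of $B$. Let $B'$ be the suspension along the new cup alone. Near $\{r\le r_1\}$, the domain of $Z$ is the disjoint union of those of $B$ and $B'$. The primitives $f_\varphi$ extend over $Z$ by $\int\varphi\,dt$.

\begin{prop}\label{prop:zigzag}
Let $\varepsilon$ be an augmentation of $B$ of level $\rho$.
\begin{enumerate}
\item It induces an augmentation of $B'$ of level $\rho$.
\item If $B$ is of type II or III, $B'$ is of type II, and $s$ is generic, then there is a $\rho$-equivalence $C(B)\to C(B')$.
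\end{enumerate}
\end{prop}

\begin{proof}
(1) For each Reeb chord $c$ of $\Lambda_s$ with $\ell(c)<\rho$, there is a double point $\hat c$ on the cap and a double point $\check c$ on the new cup. Both have $\act_\varphi=\ell(c)$. Every other double point of $Z$ which is not one of $B$ has $\act_\varphi\ge l$, by the bounds on $f_\varphi$ and on the widths.

Let $\sharp$ be a weight as in Lemma \ref{lem:confine} which equals $1$ on the cap. Over $\{r\le r_1\}$ we have $f_\sharp=0$ on $B$ and $f_\sharp=w_\cap$ on $B'$. By that lemma, a disc whose positive corner is a double point of $B$, or of $B'$, stays in $\{r\le r_1\}$ and has no corner that jumps between $B$ and $B'$. The discs on $B$ and on $B'$ themselves are confined in the same way. So the algebras of $B$ and $B'$ at level $\rho$ are differential subalgebras of that of $Z$.

If a word in $\partial\hat c$ contains a letter $\hat e$ or $\check e$ with $\ell(e)\ge\ell(c)$, then it comes from a bigon of zero energy. By Lemma \ref{lem:planar}, $e=c$. The letter is not $\hat c$, since the area is positive. The zigzag curve and its horizontal translate by $\ell(c)$ bound a planar bigon along the middle leg, with corners $\hat c$ and $\check c$. Its positive corner is $\hat c$, because $\int r\,dt$ is larger over the cap. Lemma \ref{lem:planar} now gives
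\[
\partial\hat c=\check c+q_c,
\]
where $q_c$ lies in the differential subalgebra generated by the generators of $B$ and by the $\hat e,\check e$ with $\ell(e)<\ell(c)$.

Extend $\varepsilon$ by induction on $\ell(c)$, setting $\varepsilon(\hat c)=0$ and $\varepsilon(\check c)=\varepsilon(q_c)$. Then $\varepsilon(\partial\hat c)=0$. Since $\partial^2\hat c=0$, we also have $\varepsilon(\partial\check c)=\varepsilon(\partial q_c)$, which vanishes by induction. So $\varepsilon$ is an augmentation of $Z$, and we restrict it to $B'$.

(2) Number the distinguished leg of $B$ and the two legs of $B'$ as $1,2,3$, from left to right. Each mixed chord with $|\ell|\le K$ gives a point of $A\cap Z$ on each of them. Let $C^1,C^2,C^3$ be the corresponding spans. Choose $\flat$ as in Lemma \ref{lem:complex}, vanishing on the arc of $B'$ as well. Then $f^Z_\flat=f^Z_\sharp\in[0,w_\cap]$ and $f^A_\sharp=0$, and the actions are as follows.
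\[
\begin{array}{c|ccc}
&\text{leg }1&\text{leg }2&\text{leg }3\\\hline
\act_\varphi&\ell&\ell&\ell\\
\act_\flat&t_0+\ell&t_0+\ell&t_0+w_\cup+\ell\\
\act_\sharp&0&-w_\cap&-w_\cap
\end{array}
\]
Let $d_{ij}\colon C^i\to C^j$ count strips on $(A,Z)$ that lower $\ell$ by less than $\rho$, using the extended augmentation. These maps are filtered. By Lemma \ref{lem:confine} for $\sharp$, we have $(C^1,d_{11})=C(B)$ and $(C^3,d_{33})=C(B')$.

Let $y$ be a breaking point of a strip from leg $i\in\{1,3\}$ to leg $2$. Each of the three actions of $y$ lies between its values at the two ends. The $t$-coordinate of $y$ on $A$ is $\act_\flat(y)+f^Z_\flat(y)$, so by our margin $y$ lies on the arc of $A$. Hence it lies on a leg of $Z$. As in Lemma \ref{lem:complex}, $\act_\flat(y)-\act_\varphi(y)\ge t_0-2K$ excludes the other leg of $B$. If $i=1$, then $\act_\flat(y)-\act_\varphi(y)\le t_0+2K$ excludes leg $3$. If $i=3$, then $\act_\sharp(y)=-w_\cap$ excludes leg $1$. Proposition \ref{prop:moduli} therefore gives
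\[
d_{12}d_{11}\equiv_\rho d_{22}d_{12},\qquad d_{32}d_{33}\equiv_\rho d_{22}d_{32}.
\]

The entries of $d_{12}$ and $d_{32}$ which preserve $\ell$ count bigons of zero energy. By Lemma \ref{lem:planar} these entries are diagonal. For each chord there is one planar bigon between $A$ and the cap, and one between $A$ and the new cup. Comparing the values of $\int r\,dt$ along their sides shows that the first runs from leg $1$ to leg $2$, and the second from leg $3$ to leg $2$. So the diagonal entries equal $1$, and both maps have filtered inverses. Then $d_{32}^{-1}d_{12}$ is a $\rho$-equivalence.
\end{proof}

\subsection{Invariance under a short isotopy}

\begin{prop}\label{prop:short}
For every $\delta\in(0,1)$ there are $\eta,\Delta>0$, depending only on $\delta$, $l$ and $H$, with the following property. Let $B$ and $B^\circ$ be as in the definition of type III, with $s'-s<\Delta$.
\begin{enumerate}
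\item An augmentation of $B$ of level $\rho>\delta$ gives one of $B^\circ$ of level $\rho-\delta$.
\item If $s$ and $s'$ are generic, there are maps $\Phi\colon C(B)\to C(B^\circ)$ and $\Psi\colon C(B^\circ)\to C(B)$, and endomorphisms $h$ and $h^\circ$, all raising $\ell$ by at most $\delta$, such that
\begin{gather*}
d\Phi=\Phi d,\qquad d\Psi=\Psi d,\\
\Psi\Phi+\OP{id}=dh+hd,\qquad\Phi\Psi+\OP{id}=dh^\circ+h^\circ d
\end{gather*}
hold in all entries $(x,y)$ with $|\ell(x)|,|\ell(y)|\le K-1$ and $\ell(x)-\ell(y)<\rho-2\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\eta<1/100$ with $(1-e^{-6\eta})l<\delta/2$.

(1) Apply Lemma \ref{lem:confine} with $r_1=2$ and a weight equal to $r$ for $r\ge5/2$. The discs on $B$, on each $\psi_\theta(B)$ and on $B^\circ$ stay in $\{r\le2\}$, where these Lagrangians agree. So the algebras agree. The principal action of a generator $c$ of $B^\circ$ is $e^{-2\eta}\ell(c)$, and $e^{-2\eta}\rho\ge\rho-\delta$.

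(2) Apply Lemma \ref{lem:confine} with $a_1<r_1<3e^\eta$ and a weight equal to $r$ above $N_1$. It shows that the strips between generators are the same for $(A,B^\circ)$ and for $(A,\psi_{s'}(B))$. So we may work with the latter pair.

Let $\Phi$ and $\Psi$ count continuation strips whose second side lies on the moving Lagrangian $\psi_\theta(B)$, where $\theta$ runs from $s$ to $s'$, or from $s'$ to $s$. Let $h$ and $h^\circ$ count the usual homotopies, in which $\theta$ goes part of the way and returns. We define only the entries with $\ell(x)-\ell(y)<\rho-\delta$ in this way, and set the others to zero.

We use two weights. Let $\varphi_1=r/(3e^{3\eta})$ on $N_3$, extended by constants, so that $e^{-6\eta}\le\varphi_1\le1$. Let $\varphi_2$ vanish for $r\le2$ and equal $\varphi_1$ for $r\ge5/2$. Both give the same primitive $F(t)$ on $A$, and $e^{-6\eta}\le F'\le1$. Let $t_A$ and $t_B$ be the $t$-coordinates of a point of $A\cap\psi_\theta(B)$ on $A$ and on $B$. Then
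\begin{equation}\label{eq:two}
\act_{\varphi_2}=F(t_A)-\frac{g_\theta}{3e^{3\eta}},\qquad\act_{\varphi_2}-\act_{\varphi_1}=e^{-6\eta}t_B.
\end{equation}
By \eqref{eq:g}, the moving boundary adds the term $\pm(3e^{3\eta})^{-1}\int G_\theta\,d\theta$ to \eqref{eq:strip}, for either weight. The total variation of $\theta$ is at most $2\Delta$. Take $\Delta$ so small that this term and $g_\theta$ are both bounded by $\delta/10$. This does not depend on $t_0$, because changing $t_0$ conjugates $\psi_\theta$ by the Reeb flow.

At generators we have $g_\theta=0$, $t_B=t_0$ and $t_A=t_0+\ell$. So the energy inequality for $\varphi_1$ shows that $\ell$ rises by at most $\delta$. It also shows that the chords at the corners, and the orbits at the interior punctures of limits, have total length at most
\[
e^{6\eta}(\rho-\delta+\delta/10)<\rho.
\]
Hence the corners are augmented and Proposition \ref{prop:moduli} applies. By (1), the discs which split off do not depend on $\theta$.

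Now let $z$ be a breaking point of a strip from $x$ to $y$. Both of its actions lie between those of $x$ and $y$, up to $\delta/10$. By the first formula in \eqref{eq:two}, $t_A(z)-t_0\in[\ell(y)-\delta,\ell(x)+\delta]$. So $z$ lies on the arc of $A$, and hence on one of the two legs. By the second formula, $|t_B(z)-t_0|<w$, so it lies on the distinguished leg. Thus $z$ is a generator. If $\ell(x)-\ell(y)<\rho-2\delta$, then both pieces of the broken strip lower $\ell$ by less than $\rho-\delta$. The ends of the one-dimensional moduli spaces now give the four identities.
\end{proof}

\section{Proofs of Theorem \ref{thm:main}, Proposition \ref{prop:sigma} and Corollary \ref{cor:fill}}\label{sec:proofs}

\subsection{Proof of Main Theorem \ref{thm:main}}

Choose $l$ with $\|H\|_{\OP{osc}}<l<\min\{\sigma(\Lambda,\alpha),\ell(c_k)\}$. By restricting an augmentation, we get data as in Definition \ref{def:sigma} for this $l$.

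The chords to be counted are non-degenerate, and their signed lengths range over a closed interval. So a $C^\infty$-small perturbation of $H$ does not increase their number, and we may take the isotopy to be generic. This means that $H_0|_\Lambda$ is Morse, that time $1$ is generic, and that chords degenerate only in births and deaths. More precisely, the Reeb chords of $\Lambda_s$ for $0\le s\le1$, and the mixed chords from $\Lambda$ to $\Lambda_s$ for $0<s\le1$, form one-manifolds on which $s$ is a Morse function. Generic times are then dense. Put
\begin{gather*}
m(s)=\int_0^s\min H_\theta\,d\theta,\qquad M(s)=\int_0^s\max H_\theta\,d\theta,\\
\rho(s)=l-(M(s)-m(s))>0,
\end{gather*}
and abbreviate $\nu_s(C,\ell)=\nu(C,\ell;m(s),M(s))$.

\smallskip
\emph{The motion of the lengths.} Differentiate the equation defining a family of chords and apply $\alpha$, as in \cite{DRS1}. This gives $d\ell=H_s(q)\,ds$ for a mixed chord with end $q\in\Lambda_s$, and $d\ell=(H_s(q)-H_s(p))\,ds$ for a Reeb chord from $p$ to $q$.

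Fix $s_*\in[0,1]$. For $s$ near $s_*$, each chord at time $s$ with $|\ell|\le K$ is joined to a chord at time $s_*$ by a family along which the time is monotone. When $s_*=0$ this uses that $H_0|_\Lambda$ is Morse. Let $\bar\ell$ be the length of the chord at time $s_*$. For mixed chords at times $s\le s_*$ and $s'\ge s_*$ we get, respectively,
\begin{equation}\label{eq:speed}
\begin{aligned}
m(s_*)-m(s)&\le\bar\ell-\ell\le M(s_*)-M(s),\\
m(s')-m(s_*)&\le\ell-\bar\ell\le M(s')-M(s_*).
\end{aligned}
\end{equation}
For Reeb chords at time $s'$ we get $|\ell-\bar\ell|\le\rho(s_*)-\rho(s')$.

Consider the finite set consisting of $0$, the lengths of Reeb chords, and the differences of signed lengths of mixed chords, all for chords at time $s_*$ with $|\ell|\le K+1$. Choose $\delta\in(0,1)$ so that this set misses $(0,10\delta]$ and $[\rho(s_*)-10\delta,\rho(s_*))$. Let $\eta$ and $\Delta$ be given by Proposition \ref{prop:short}. Let $U(s_*)$ be an interval centered at $s_*$, of length less than $\Delta$, on which the estimates above hold and $|\ell-\bar\ell|<\delta$. We require that $0\notin U(s_*)$ unless $s_*=0$. For $s\le s_*\le s'$ in $U(s_*)$ we then have the following.
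\begin{itemize}
\item[(a)] A map which raises $\ell$ by at most $\delta$ is filtered for $\bar\ell$.
\item[(b)] If $\bar\ell(x)-\bar\ell(y)<\rho(s_*)$, then $\ell(x)-\ell(y)<\rho(s)-2\delta$.
\item[(c)] At time $s'$, a length of a Reeb chord, or a difference $\ell(x)-\ell(y)$ of two generators, which is less than $\rho(s')$ is also less than $\rho(s)-\delta$.
\end{itemize}
For (c), the estimates above show that the corresponding value at time $s_*$ is less than $\rho(s_*)$, and hence less than $\rho(s_*)-10\delta$. Property (c) is what prevents the losses $\delta$ from accumulating.

\smallskip
\emph{The Lagrangians.} By compactness there is a subdivision $0=s_0<s_1<\dots<s_S=1$, with $s_1,\dots,s_S$ generic, such that each $[s_i,s_{i+1}]$ contains a point $s_*$ and lies in $U(s_*)$. For the first interval $s_*=0$.

Let $B_0$ be of type II over $\Lambda$, with arc in $\{r<2\}$. Given $B_i$, form $B_i^\circ$ over $\Lambda_{s_{i+1}}$, using the $\eta$ of the $i$-th interval. Apply a zigzag to $B_i^\circ$, with the new arc between $3e^{-\eta}$ and $a_0$. Apply a second zigzag to the resulting Lagrangian of type II, with the new arc in $\{1<r<2\}$. The suspension along this last cup is $B_{i+1}$.

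There are finitely many steps, so $A$ can be taken flat and wide enough for all of them. We obtain $A$ and $B_0$ from two separate zigzags of $L$, choosing the widths of the caps so that $A$ has the required margins. By Proposition \ref{prop:zigzag}(1), both have augmentations of level $l=\rho(0)$.

Put $\beta=b(\Lambda)-2(k-1)$. We claim that for each $i\ge1$, the Lagrangian $B_i$ has an augmentation of level $\rho(s_i)$ for which
\begin{equation}\label{eq:claim}
\nu_{s_i}(C(B_i),\ell)\ge\beta.
\end{equation}
For $i=S$, this and \eqref{eq:upper} prove the theorem. To pass from $B_i$ to $B_{i+1}$, write $s=s_i$ and $s'=s_{i+1}$. Give $B_i^\circ$ the augmentation of level $\rho(s)-\delta$ from Proposition \ref{prop:short}(1). By Lemma \ref{lem:complex}, (a) and (b), the space $C(B_i^\circ)$ is a $\rho(s_*)$-complex for $\bar\ell$. We first show that
\begin{equation}\label{eq:middle}
\nu_{s_*}(C(B_i^\circ),\bar\ell)\ge\beta.
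\end{equation}

\smallskip
\emph{Proof of \eqref{eq:middle} for $i=0$.} The generators with $\bar\ell\in(0,l)$ correspond to the Reeb chords of $\Lambda$ shorter than $l$, and so do those with $\bar\ell\in(-l,0)$. There are at most $k-1$ of each. By Lemma \ref{lem:start}, it suffices to show that the part with $\bar\ell=0$ has homology of dimension $b(\Lambda)$.

Let $\theta>0$ be generic and small; it is chosen after $J_0$ and before the perturbation of $J_0$. The proof of Proposition \ref{prop:short}(2) applies to the isotopy from $\psi_\theta(B_0)$ to $\psi_{s_1}(B_0)$. By (a) and (b), the homology in question can thus be computed with $\psi_\theta(B_0)$. The arc of $A$ meets the distinguished leg of $B_0$ cleanly, at $t_A=t_0$, in a copy of $\Lambda$. The generators with $\bar\ell=0$ are the points into which this intersection is perturbed. The strips between them have no corners, and their areas tend to zero with $\theta$. By compactness they stay near the clean intersection. So they form its local Floer complex. By Po\'zniak's theorem \cite{Poz}, the local Floer homology of a compact clean intersection is, in characteristic two, the homology of the intersection. Here this is $H_*(\Lambda;\kk)$.

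\smallskip
\emph{Proof of \eqref{eq:middle} for $i\ge1$.} By \eqref{eq:claim}, the first line of \eqref{eq:speed}, (a) and Lemma \ref{lem:move}, we have $\nu_{s_*}(C(B_i),\bar\ell)\ge\beta$. Restrict to the generators with $\bar\ell\in(M(s_*)-l,m(s_*)+l)$, which have $|\ell|\le K-1$. By (a) and (b), the maps of Proposition \ref{prop:short}(2) are filtered for $\bar\ell$, and both $d^2=0$ and the four identities hold up to $\equiv_{\rho(s_*)}$. In particular, $\Phi$ and $\Psi$ are homotopy inverse on each level of $\bar\ell$. So $\Phi$ is a $\rho(s_*)$-equivalence, and Lemma \ref{lem:equiv} gives \eqref{eq:middle}.

\smallskip
\emph{End of the step.} By \eqref{eq:middle}, the second line of \eqref{eq:speed} and Lemma \ref{lem:move}, we have $\nu_{s'}(C(B_i^\circ),\ell)\ge\beta$. Two applications of Proposition \ref{prop:zigzag} give an augmentation of $B_{i+1}$ of level $\rho(s)-\delta$, and a $(\rho(s)-\delta)$-equivalence $C(B_i^\circ)\to C(B_{i+1})$. By (c), the augmentation is defined on every chord shorter than $\rho(s')$. Also by (c), the entries of $d$ needed at level $\rho(s')$ are among those already defined, and the equivalence is a $\rho(s')$-equivalence. Lemma \ref{lem:equiv} gives \eqref{eq:claim} for $i+1$. \qed

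\subsection{Proof of Proposition \ref{prop:sigma}}

(1) For $\eta>0$, take $X_0=\{e^{-\eta}g\le r\le1\}$ in the symplectization of $(Y,\alpha)$, and let $L$ be the cylinder over $\Lambda$. Then $\alpha_-=e^{-\eta}\alpha_0$, $f=0$ and $\Lambda'=\emptyset$. There are no double points, so $\A^{e^{-\eta}l}(L)$ is the algebra $\A^l(\Lambda)$ defined by $\alpha_0$. Hence $\sigma(\Lambda,\alpha)\ge e^{-\eta}l$ for every $\eta>0$.

(2) Choose a generic $l'<l$ and a collar $(e^{-\eta},1]\times Y$ in $X_0$ on which $\lambda=r\alpha$. Let $L$ be the suspension of $\Lambda$ along a cup with legs at $t=-l'$ and $t=0$ and with arc in this collar. Then $f=0$ along $\Lambda$ and $f\le-e^{-\eta}l'$ along $\Lambda'=R^{-l'}(\Lambda)$. A disc without negative corners would give a homotopy in $X_0$ from a chord shorter than $l'$ to a path in $\Lambda$. So the differential has no constant terms, and sending all generators to zero is an augmentation. Hence $\sigma(\Lambda,\alpha)\ge e^{-\eta}l'$. Now let $\eta\to0$ and $l'\to l$. \qed

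\subsection{Proof of Corollary \ref{cor:fill}}

Scale the given cobordism down and attach a piece of the symplectization. In this way every contact form for $\xi$ occurs at the convex end of a cobordism with $\hbar(\alpha_-)=\infty$.

(1) Approximate $\alpha$, $\Lambda$ and the isotopy in $C^\infty$ by data for which all orbits and chords are non-degenerate. For close approximations the oscillation is still less than $\ell(c_1)$, and $\sigma\ge\ell(c_1)$ by Proposition \ref{prop:sigma}(2). Theorem \ref{thm:main} with $k=1$ gives $b(\Lambda)$ mixed chords for each approximation. These accumulate at mixed chords of the original data with signed length in $[m(H),M(H)]$. A non-degenerate chord is the limit of at most one of them.

(2) The Reeb flow shows that the distance is at most $|t|$. Suppose that $\phi^1_H(\Lambda)=R^t(\Lambda)$ and $\int_0^1\max|H_s|\,ds<|t|$. Then $\|H\|_{\OP{osc}}<T$, so by (1) there is a mixed chord with $|\ell|<|t|$. But every mixed chord from $\Lambda$ to $R^t(\Lambda)$ has signed length $t$, or $t\pm\ell(c)$ with $\ell(c)\ge T\ge2|t|$. This is a contradiction. \qed

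\end{document}
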